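# Confinement of momentum and the spectrum of almost periodic systems, with applications to Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagacé, Morozov, Parnovski, Pfirsch and Shterenberg proved two theorems about elliptic systems such as the two-dimensional Dirac operator. For generic almost periodic perturbations, the density of states has a complete asymptotic expansion. For periodic perturbations, the Bethe–Sommerfeld property holds. We give short, self-contained proofs of both. They rest on one proposition, which says that the momentum of a wave stays in a small ball for polynomially long times. No resonant zones are constructed, and the corresponding scalar theorems are not used.

## 1. Introduction

### 1.1. A local gauge transform

Consider in $L^2(\mathbb R^d;\mathbb C^m)$ the operator
$$\mathbf A=\mathbf a(-\Delta)^{\alpha/2}+\mathbf B,\qquad \mathbf a=\operatorname{diag}(a_1,\dots,a_m),\quad a_j\in\mathbb R\setminus\{0\},\quad \alpha>0,\tag{1.1}$$
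where $\mathbf B$ is a symmetric almost periodic pseudo-differential operator of order $\beta<\alpha$. There are two basic questions about its spectrum at high energy.

1. Does the integrated density of states (IDS) have a complete asymptotic expansion?
2. If $\mathbf B$ is periodic, does the spectrum contain a half-line in each direction in which it is unbounded? This is the *Bethe–Sommerfeld property*.

For $m=1$, the first question was settled in [PSh12, MPS14] and the second in [Par08, PS10]. For systems with distinct $a_j$, both were settled in [LMPPS]. The main tool is the gauge transform [Sob05], a conjugation by $e^{i\Psi}$ which removes the non-resonant part of $\mathbf B$. Most of the labour goes into what remains: momentum space is divided into resonant zones, and the eigenvalues produced by each zone are analysed. The proof in [LMPPS] uncouples the system, imports this analysis from [MPS14, PS10], and refines the volume estimates of [PS10].

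We work near one momentum $\xi_*$ at a time. By the pigeonhole principle, there is a point $\xi_0$ very close to $\xi_*$ such that each relevant frequency is either exactly orthogonal to $\xi_0$ or far from orthogonal to it. A gauge transform near $\xi_0$ removes the frequencies of the second kind. After that, both $\xi_0\cdot\xi$ and the energy are conserved. So $\xi$ stays near a sphere and near one of its tangent planes, and hence near $\xi_0$. This is the only information about resonances that either question requires.

### 1.2. Results for the Dirac operator and for elliptic systems

For $d=2,3$ let
$$\mathbf A_{d,M}=-i\sum_{j=1}^d\gamma_j\partial_{x_j}+M\Gamma .$$
Here $\gamma_1,\dots,\gamma_d,\Gamma$ are the Pauli matrices if $d=2$ and the Dirac matrices if $d=3$. They are Hermitian, they anticommute, their squares equal $1$, and $\Gamma=\operatorname{diag}(\mathrm{Id},-\mathrm{Id})$. We write $\mathcal N^+(\lambda)$ and $\mathcal N^-(\lambda)$ for the density of states in $[0,\lambda)$ and $(-\lambda,0]$. Conditions C and D are stated in Section 2.1.

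**Theorem 1.1.** *Let $\mathbf A=\mathbf A_{2,M}+\mathbf B$, where $\mathbf B$ is symmetric, has order $\beta<1$ and satisfies Conditions C and D. For every $K>-2$ there are a finite set $\mathcal L\subset[0,2+K)$ and constants $C_s^\pm$ such that*
$$\mathcal N^\pm(\lambda)=\sum_{s\in\mathcal L}C_s^\pm\lambda^{2-s}+O(\lambda^{-K}),\qquad\lambda\to\infty .$$

**Theorem 1.2.** *Let $\mathbf A=\mathbf A_{3,M}+\mathbf B$, where $\mathbf B=\sum_jB_j\gamma_j+B_\Gamma\Gamma+B_{\mathrm{Id}}$ satisfies Conditions C and D, and its coefficients are symmetric scalar operators of order $\beta\in[0,1)$. Then $\mathcal N^\pm(\lambda)$ is a finite linear combination of powers $\lambda^{3-s}$, $0\le s<2-2\beta$, up to an error $O(\lambda^{1+2\beta})$.*

**Theorem 1.3.** *Let $\mathbf A=\mathbf A_{2,M}+\mathbf B$, where $\mathbf B$ is a symmetric periodic pseudo-differential operator of order $\beta<1$. Then the spectrum of $\mathbf A$ contains $(-\infty,-\lambda_0]\cup[\lambda_0,\infty)$ for some $\lambda_0$.*

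These contain Theorems 1.1–1.3 of [LMPPS], whose numbering we take from the first arXiv version. The general forms of the first and third, [LMPPS, Theorems 8.2 and 10.1], are Theorems 5.1 and 6.1 below. Our proofs give slightly more. The discreteness assumption on the frequencies [LMPPS, Condition 1] is not needed, the expansions contain no logarithms, and the exponent in the band overlap is explicit.

Symbols are taken to be smooth for large $\xi$, as in [PS10, MPS14] and in the Hörmander classes of [LMPPS, §7]. The abstract classes of [LMPPS, §2] impose no regularity in $\xi$, but the theorems need some: the multiplier $\lfloor|\xi|^\alpha\rfloor$ has its spectrum in $\mathbb Z$.

### 1.3. Sources of the method and plan of the paper

The closest earlier work is that of Ivrii. In [Ivr18] he derives complete expansions from the gauge transform, long-time propagation and a Tauberian theorem, with convexity preventing the momentum from moving. He also discusses matrix operators. In [Ivr19] he proves the scalar Bethe–Sommerfeld property by moving along a Fermi surface, using curvature at the antipodal point and transversality elsewhere. Sections 5 and 6 follow these two strategies.

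Both of Ivrii's papers classify the resonant points, and the first relies on his microlocal propagation theory. Here the classification is replaced by Section 4 and the propagation theory by a complex translation. In the periodic case we need neither a decomposition into invariant subspaces nor a simple eigenvalue, and one application of Fubini's theorem selects the quasimomentum. That simplicity of eigenvalues is unnecessary was already observed in [LMPPS, §11].

Confinement by convexity near a resonance comes from classical mechanics [BG86]. The idea of approximating each point by a resonant one, in place of a partition into zones, is taken from Lochak's proof of Nekhoroshev's theorem [Loc92]. We use the pigeonhole principle where he uses Dirichlet's theorem, so our frequencies need not lie in a lattice. The link between Nekhoroshev theory and periodic operators is developed in [BLM20].

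Part I sets up the operators (Section 2), performs the gauge transforms (Section 3) and proves confinement (Section 4). Part II treats the IDS (Section 5), the Bethe–Sommerfeld property (Section 6) and Dirac operators (Section 7). Sections 5 and 6 are independent of each other. Beyond basic spectral and Floquet theory, we quote only Selberg's majorants and first-order perturbation theory for matrices.

# Part I: Confinement of momentum

## 2. Almost periodic operators

In this section we state the hypotheses and replace $\mathbf A$, near a given energy, by a bounded operator with finitely many frequencies.

### 2.1. Symbols and the density of states

Let $\mathbf A$ be as in (1.1). We may assume that $0\le\beta<\alpha$. The symbol of $\mathbf B$ is $\sum_{\theta\in\Theta}b_\theta(\xi)e^{i\theta\cdot x}$, where $\Theta$ is a countable subgroup of $\mathbb R^d$. The $b_\theta$ are Borel matrix functions, smooth for $|\xi|>C_0$, with $b_\theta(\xi)=b_{-\theta}(\xi+\theta)^*$. Writing $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we assume that
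$$\sum_\theta\langle\theta\rangle^l\sup_\xi\,\langle\xi\rangle^{|\nu|-\beta}|\partial^\nu b_\theta(\xi)|<\infty\qquad\text{for all }l,\nu,\tag{2.1}$$
where for $\nu\ne0$ the supremum is taken over $|\xi|>C_0$.

**Condition C** (classical symbol). There are a sequence of exponents $\iota\le\beta$ decreasing to $-\infty$, and functions $b^{(\iota)}_\theta$, homogeneous of degree $\iota$ and satisfying (2.1) on $\{|\xi|\ge1\}$, such that for every $K$
$$\sum_\theta\sup_{|\xi|\ge1}|\xi|^K\Big|b_\theta(\xi)-\sum_{\iota>-K}b_\theta^{(\iota)}(\xi)\Big|<\infty .$$

**Condition D** (Diophantine frequencies). For every $n\in\mathbb N$ and all large $\rho$ there is a finite symmetric set $F\subset\Theta$, containing $0$, with the following properties.

- $\sum_{\theta\notin F}\sup_\xi\langle\xi\rangle^{-\beta}|b_\theta(\xi)|\le\rho^{-n}$.
- The elements of the $n$-fold sum $F^n=F+\dots+F$ have length at most $\rho^{1/n}$.
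- Any $l$ linearly independent elements of $F^n$ span a parallelepiped of $l$-volume at least $\rho^{-1/n}$.

Condition C is the asymptotic form of [LMPPS, Condition 2], without analyticity. Condition D follows from [LMPPS, Conditions 3 and 4], since a volume is a product of lengths and sines. It holds trivially if only finitely many $b_\theta$ are non-zero. It also holds if $\Theta$ is a lattice: take $F=\{\theta:|\theta|\le\rho^{1/n}/n\}$, and note that the exterior powers of $\Theta$ are lattices. We assume Condition D throughout Part I.

We realise $\mathbf A$ in the Besicovitch space $\ell^2(\mathbb R^d;\mathbb C^m)$. Its principal part is multiplication by $\mathbf a|\xi|^\alpha$, and $\mathbf B$ has matrix entries $\mathbf B(\xi+\theta,\xi)=b_\theta(\xi)$. It is self-adjoint by the Kato–Rellich theorem, and it preserves each *fibre* $\ell^2(k+\Theta;\mathbb C^m)$. We write $\mathbf e_\xi$ for the basis vectors of $\ell^2(\mathbb R^d)$, $1_X$ for multiplication by the indicator of $X$, and $E_I(\cdot)$ for spectral projections.

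Let $\mathfrak M$ consist of the bounded operators which preserve every fibre and have Borel entries. It is a $*$-algebra closed under strong limits of sequences. So it contains the spectral projections of $\mathbf A$, and the spectral projections and polar parts formed from its own elements. Put
$$\tau(X)=(2\pi)^{-d}\int\operatorname{tr}X(\xi,\xi)\,d\xi,\qquad \mathcal N(I)=\tau(E_I(\mathbf A)).$$
This is Shubin's trace [Shu79] in Fourier variables, and $\mathcal N$ is the usual density of states. Tonelli's theorem gives $\tau(X^*X)=\tau(XX^*)$. In particular, conjugation by a unitary in $\mathfrak M$ does not change $\mathcal N$.

We use the following form of the variational principle (compare [LMPPS, §4]).

**Lemma 2.1.** *Let $G,G'$ be self-adjoint, with spectral projections in $\mathfrak M$. Let $I$ be a bounded interval and $I'$ its closed $\delta$-neighbourhood. If $\|(G-G')E_I(G)\|\le\delta$, then $\tau(E_I(G))\le\tau(E_{I'}(G'))$.*

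*Proof.* Let $I$ have centre $c$ and radius $r$. A non-zero $u\in\operatorname{Ran}E_I(G)$ satisfies $\|(G'-c)u\|\le(r+\delta)\|u\|$, so $E_{I'}(G')u\ne0$. Hence the polar part $V$ of $E_{I'}(G')E_I(G)$ satisfies $V^*V=E_I(G)$ and $VV^*\le E_{I'}(G')$. ∎

### 2.2. Rescaling

For large $\lambda$ put $h=\lambda^{-1/\alpha}$, and use $h\xi$ as the new momentum variable. Then $\lambda^{-1}\mathbf A$ becomes
$$\mathbf A_h=\mathbf a|\xi|^\alpha+\mathbf B_h,\qquad \mathbf B_h(\xi+h\theta,\xi)=h^\alpha b_\theta(\xi/h).$$
The fibres become $\ell^2(k+h\Theta;\mathbb C^m)$, and the constant in $\tau$ becomes $(2\pi h)^{-d}$. Set
$$\varepsilon=\min(\alpha-\beta,\,1/d),\qquad\kappa=7^{-d}\varepsilon/14 .$$
We choose first a large $N$, then a large $n$, and finally let $h\to0$. The set $F$ is given by Condition D with $\rho=1/h$. Implied constants are independent of $h$ and of the points $\xi_0,\xi_*$ below. The ball with centre $\xi$ and radius $r$ is $D(\xi,r)$, and
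$$X\approx Y\quad\text{means}\quad\|X-Y\|=O(h^N).$$

The symbol of an operator $X$ is $x_\theta(\xi)=X(\xi+h\theta,\xi)$. For $0<r\le1$ we write $X=O_r(\eta)$ if
$$\sum_\theta\langle\theta\rangle^l\sup|\partial^\nu x_\theta|\le C_{l,\nu}\,\eta\,r^{-|\nu|}\qquad\text{for all }l,\nu .$$
This implies $\|X\|\lesssim\eta$. The product $XY$ has symbol $\sum_{\theta'+\theta''=\theta}x_{\theta'}(\xi+h\theta'')y_{\theta''}(\xi)$. Together with the mean value theorem, this gives
$$O_r(\eta)O_r(\eta')=O_r(\eta\eta'),\qquad [O_r(\eta),O_r(\eta')]=O_r(\eta\eta'h/r),\tag{2.2}$$
the second rule being valid for scalar symbols.

Each operator to which we apply this notation is built from operators with frequencies in $F$, using a number of products that does not depend on $n$. We take $n$ so large that all its frequencies lie in $F^n$. Its *range* is then at most $\varrho=h^{1-1/n}$, meaning that $X(\xi',\xi)=0$ when $|\xi'-\xi|>\varrho$.

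### 2.3. Localisation of spectral subspaces

Call two subsets of $\mathbb R$ *$g$-separated* if one lies in a bounded interval and the other is at distance at least $g$ from that interval. Part (i) of the next lemma is the Davis–Kahan inequality [DK70].

**Lemma 2.2.** *Let $G=G_0+B$ be self-adjoint, where $G_0$ is multiplication by a real diagonal matrix function. Let $P=E_I(G)$ for a Borel set $I$, and let $X\subset Y\subset\mathbb R^d$. Suppose that $GP$ and $G_01_Y$ are bounded, and that $I$ is $g$-separated from the set of diagonal entries of $G_0$ on $Y$.*

*(i) We have $\|1_XP\|\le g^{-1}\|1_XBP\|$.*

*(ii) If $B$ has range at most $\varrho$, $\|B\|\lesssim h^{\varepsilon/2}g$, and $Y$ contains the $h^{1/2}$-neighbourhood of $X$, then $1_XP\approx0$.*

*Proof.* Let $c$ and $r$ be the centre and radius of the interval, and put $S=1_XP$. Then
$$(G_0-c)S-S(G-c)=-1_XBP .$$
One term on the left has norm at most $r\|S\|$, and the other at least $(r+g)\|S\|$. This proves (i).

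For (ii), let $X_i$ be the closed $i\varrho$-neighbourhood of $X$. By (i), $\|1_{X_i}P\|\lesssim h^{\varepsilon/2}\|1_{X_{i+1}}P\|$. Iterate this $\lceil2N/\varepsilon\rceil$ times. ∎

Let $J=[1/2,4]$. Fix $T>1$ such that $|a_j|T^{-\alpha}\le1/4$ and $|a_j|T^\alpha\ge8$ for all $j$, and put
$$\mathcal A_t=\{(tT)^{-1}\le|\xi|\le tT\}.$$
Let $p>0$ be a smooth non-decreasing function of $|\xi|$ which equals $|\xi|^\alpha$ on $\mathcal A_5$ and is constant near $0$ and near $\infty$. Let $\chi_1\in C_c^\infty(\mathbb R^d\setminus\{0\})$ be real and equal to $1$ on $\mathcal A_5$. Let $\mathbf B_h^F$ be the part of $\mathbf B_h$ with frequencies in $F$, and define
$$\mathbf H=\mathbf ap+\mathbf B^\flat,\qquad\mathbf B^\flat=\chi_1\mathbf B_h^F\chi_1=O_1(h^{\alpha-\beta}).$$
All perturbations constructed from $\mathbf B^\flat$ below have their entries supported in $\mathcal K\times\mathcal K$, for a fixed ball $\mathcal K$.

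**Lemma 2.3.** *If $P=E_J(\mathbf A_h)$ or $P=E_J(\mathbf H)$, then*
$$\langle\xi\rangle^\alpha(1-1_{\mathcal A_2})P\approx0\qquad\text{and}\qquad(\mathbf A_h-\mathbf H)P\approx0 .$$

*Proof.* We have $(\mathbf A_h-\mathbf H)1_{\mathcal A_2}\approx0$ by Condition D, and $\|(\mathbf A_h-\mathbf H)\langle\xi\rangle^{-\alpha}\|\lesssim1$. So the first claim implies the second.

For $\mathbf H$, the first claim follows from Lemma 2.2(ii) and the identity $E_J(\mathbf H)=1_{\mathcal K}E_J(\mathbf H)$.

For $\mathbf A_h$, let $X$ be either a shell $\{R<|\xi|\le2R\}$ with $R\ge2T$, or the ball $\{|\xi|<1/(2T)\}$, in which case we put $R=1$. Given $K$, let $X_i$ be the $icR$-neighbourhood of $X$, for $0\le i\le K$. If $c$ is small, then on $X_K$ we have $\langle\xi\rangle\asymp R$, and the diagonal entries of $\mathbf a|\xi|^\alpha$ are at distance $\gtrsim R^\alpha$ from $J$. By (2.1) and symmetry,
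$$\|1_{X_i}\mathbf B_h\|\lesssim(h/R)^\varepsilon R^\alpha,\qquad\|1_{X_i}\mathbf B_h(1-1_{X_{i+1}})\|=O\big((h/R)^\infty\big),$$
since only frequencies with $|\theta|\ge cR/h$ enter the second operator. Iterating Lemma 2.2(i) gives $\|1_XP\|\lesssim(h/R)^{\varepsilon K}$. Take $K$ large and sum over dyadic $R$. ∎

## 3. Gauge transform

In this section we uncouple the system, and then put each component in normal form near a point. For bounded symmetric $\Psi$ write $\operatorname{ad}G=i[G,\Psi]$. Taylor's formula for $t\mapsto e^{-it\Psi}Ge^{it\Psi}$ gives
$$\Big\|e^{-i\Psi}Ge^{i\Psi}-\sum_{l<K}\frac{\operatorname{ad}^lG}{l!}\Big\|\le\|\operatorname{ad}^KG\| .\tag{3.1}$$
Every $\Psi$ below is supported in $\mathcal K\times\mathcal K$, so unbounded multipliers raise no domain questions.

### 3.1. Reduction to uncoupled operators

This step is standard; see [Tay75] and [LMPPS, §6]. We call $\mathbf A$ *separated* if the $a_j$ are pairwise distinct, or if all $b_\theta$ are diagonal matrices.

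For a general $\mathbf A$, let $\gamma\le\beta$ be such that
$$\sum_\theta\sup_\xi\langle\xi\rangle^{-\gamma}|(b_\theta)_{jk}(\xi)|<\infty\quad\text{whenever }j\ne k\text{ and }a_j=a_k,$$
and put $\gamma^*=\max(\gamma,2\beta-\alpha)$.

**Lemma 3.1.** *There are a unitary $\mathbf U\in\mathfrak M$ with $\|\mathbf U-1\|\lesssim h^\varepsilon$, and symmetric scalar operators $H_j=p+B_j$ with $B_j=O_1(h^\varepsilon)$, such that*
$$\mathbf U^*\mathbf H\mathbf U\approx\bigoplus_ja_jH_j+\mathbf R .$$
*Here $\mathbf R=0$ if $\mathbf A$ is separated, and $\|\mathbf R\|\lesssim h^{\alpha-\gamma^*}$ in general.*

*Each $B_j$ is a non-commutative polynomial, independent of $h$, in $p^{\pm1/2}$ and the components of $\mathbf B^\flat$. Every monomial contains such a component, and has degree $\alpha$ if $p$ and these components are given degree $\alpha$.*

*Proof.* Call the component $(j,k)$ *internal* if $a_j=a_k$. Suppose that $G=\mathbf ap+Z+W$ is symmetric, where $Z=O_1(h^\varepsilon)$ has only internal components, $W=O_1(\eta)$ has none, and $\eta\le h^\varepsilon$. Define a symmetric $\Psi=O_1(\eta)$ with no internal components by
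$$\Psi_{jk}=i(a_j-a_k)^{-1}p^{-1/2}W_{jk}\,p^{-1/2}.$$
By (2.2), $i[\mathbf ap,\Psi]=-W+O_1(h\eta)$. Hence
$$\operatorname{ad}G=-W+O_1(h^\varepsilon\eta),\qquad\operatorname{ad}^lG=O_1(\eta^l).$$
By (3.1), up to $O(h^N)$, the operator $e^{-i\Psi}Ge^{i\Psi}$ has the same form as $G$, with $h^\varepsilon\eta$ in place of $\eta$.

Starting from $\mathbf H$, we reach $W\approx0$ after at most $\lceil N/\varepsilon\rceil$ steps. Put $B_j=Z_{jj}/a_j$, and let $\mathbf R$ be the off-diagonal part of $Z$. Each step preserves the polynomial structure, because $\Psi$ has degree $0$. Finally, $i[\mathbf ap,\Psi]$ has no internal components. So every monomial added to $Z$ is at least quadratic in $\mathbf B^\flat$, and $\|\mathbf R\|\lesssim h^{\alpha-\gamma}+h^{2(\alpha-\beta)}$. ∎

### 3.2. The normal form near a point

For the rest of Part I, $H=p+B$ is one of the $H_j$. Fix a real $\vartheta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $D(0,2)$. Given $\xi_0\in\mathcal A_4$ and $0<r\le1$, let $\Lambda$ be the affine Taylor polynomial of $p$ at $\xi_0$, and put
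$$\widetilde H=\Lambda+q+B,\qquad q=\vartheta\big((\xi-\xi_0)/r\big)\,(p-\Lambda)=O_r(r^2).\tag{3.2}$$
Then $H-\widetilde H$ is a multiplier which vanishes on $D(\xi_0,2r)$ and is $O(1)$ on $\mathcal K$.

**Lemma 3.2.** *Let $h^{\varepsilon/14}\le L\le h^{\kappa/2}$ and $r=L^2$. Let $\xi_0\in\mathcal A_4$, and let $V\subset\mathbb R^d$ be a subspace such that $|\theta\cdot\xi_0|\ge L$ for all $\theta\in F^n\setminus V$. Then there are a unitary $U\in\mathfrak M$ and a symmetric $Z=O_r(h^\varepsilon)$, with frequencies in $V$, such that*
$$HU1_{D(\xi_0,r)}\approx U(p+Z)1_{D(\xi_0,r)},\tag{3.3}$$
$$1_XU1_Y\approx0\quad\text{whenever }\operatorname{dist}(X,Y)\ge h^{\varepsilon/2}.\tag{3.4}$$

*Proof.* Suppose that $G=\Lambda+q+Z+W$ is symmetric, where $Z=O_r(h^\varepsilon)$ has frequencies in $V$, $W=O_r(\eta)$ has frequencies outside $V$, and $\eta\le h^\varepsilon$. Define a symmetric $\Psi$ by its symbol
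$$\psi_\theta=\frac{i\,w_\theta}{h\,\theta\cdot\nabla p(\xi_0)} .$$
The denominators are constants of modulus $\gtrsim hL$. So $\Psi=O_r(\eta/(hL))$ and $i[\Lambda,\Psi]=-W$. By (2.2), commuting with $\Psi$ multiplies an $O_r$ bound by $\eta/L^3\le L$. Since $q+Z+W=O_r(L^4)$, we get
$$\operatorname{ad}G=-W+O_r(\eta L),\qquad\operatorname{ad}^lG=O_r(\eta L^{l-1}).$$
By (3.1), conjugation by $e^{i\Psi}$ replaces $\eta$ by $\eta L$, up to $O(h^N)$. Starting from $\widetilde H$, after at most $\lceil2N/\kappa\rceil$ steps we obtain a product $U$ of such exponentials with
$$\widetilde HU\approx U(\Lambda+q+Z).\tag{3.5}$$

Each $\Psi$ has range at most $\varrho$ and norm $O(h^{\varepsilon-1}/L)$. If $\operatorname{dist}(X,Y)\ge h^{2\varepsilon/3}$, then $1_X\Psi^l1_Y=0$ for $l<l_0:=h^{2\varepsilon/3}/\varrho$. For large $n$ we have $\|\Psi\|=o(l_0)$, and therefore
$$\|1_Xe^{i\Psi}1_Y\|\le\sum_{l\ge l_0}\big(e\|\Psi\|/l\big)^l=O(h^\infty).$$
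As $U$ has a bounded number of factors, (3.4) follows.

By (3.5), $HU-U(p+Z)\approx[H-\widetilde H,U]$. Now (3.3) follows from (3.4), because $H-\widetilde H$ vanishes on $D(\xi_0,2r)$ and $r\ge h^{\varepsilon/2}$. ∎

## 4. Almost invariant projections

In this section we show that Lemma 3.2 applies very close to every point, and deduce the proposition on which Part II rests.

**Lemma 4.1.** *For every $\xi_*\in\mathcal A_3$ there are $L\in[h^{\varepsilon/14},h^\kappa]$, a subspace $V$ and a point $\xi_0\perp V$ such that $|\xi_0-\xi_*|\le L^6$ and $|\theta\cdot\xi_0|\ge L$ for all $\theta\in F^n\setminus V$.*

*Proof.* For $0\le i\le d+1$ put
$$L_i=h^{7^i\kappa},\qquad V_i=\operatorname{span}\{\theta\in F^n:|\theta\cdot\xi_*|\le2L_i\}.$$
These subspaces decrease, so $V_i=V_{i+1}$ for some $i\le d$. Take $V=V_i$ and $L=L_i$, and let $\xi_0$ be the projection of $\xi_*$ onto $V^\perp$.

The space $V$ has a basis of vectors $\theta\in F^n$ with $|\theta\cdot\xi_*|\le2L^7$. By Condition D, the vectors of the dual basis have length at most $h^{-d/n}$. Hence $|\xi_*-\xi_0|\le2dh^{-d/n}L^7\le L^6$, provided $n>d/\kappa$. For $\theta\in F^n\setminus V$ we then have $|\theta\cdot\xi_0|\ge2L-h^{-1/n}L^6\ge L$. ∎

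**Proposition 4.2** (confinement). *For every $\xi_*\in\mathcal A_3$ there is an orthogonal projection $\Pi\in\mathfrak M$ such that*
$$H\Pi\approx\Pi H,\qquad\Pi\,1_{D(\xi_*,h^{\varepsilon/2})}\approx1_{D(\xi_*,h^{\varepsilon/2})},\qquad1_{D(\xi_*,h^{2\kappa})}\Pi\approx\Pi .$$

*Proof.* Take $L,V,\xi_0$ from Lemma 4.1 and $U,Z,r$ from Lemma 3.2. Put $\sigma=L^5$ and $I=[p(\xi_0)-\sigma,p(\xi_0)+\sigma]$. The frequencies of $Z$ are orthogonal to $\xi_0$, so $p+Z$ commutes with the indicator of the slab
$$S=\{\xi:|\xi_0\cdot(\xi-\xi_0)|\le\sigma\}.$$
Thus $\Pi_0=1_SE_I(p+Z)$ is an orthogonal projection commuting with $p+Z$.

We have $\|Z\|\lesssim h^{\varepsilon/2}\sigma$ and $h^{1/2}+L^6=o(\sigma)$. Lemma 2.2(ii), applied to $\mathbb R\setminus I$ and the ball $D(\xi_0,3L^6)\subset S$, gives
$$\Pi_01_{D(\xi_0,3L^6)}\approx1_{D(\xi_0,3L^6)}.\tag{4.1}$$
Applied to $I$, it shows that $E_I(p+Z)\approx1_YE_I(p+Z)$, where $Y$ is the shell $\{|p-p(\xi_0)|\le3\sigma\}$. For $\xi\in S\cap Y$,
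$$|\xi-\xi_0|^2=\big(|\xi|^2-|\xi_0|^2\big)-2\xi_0\cdot(\xi-\xi_0)\lesssim\sigma=o(r^2).$$
Hence
$$1_{D(\xi_0,r/2)}\Pi_0\approx\Pi_0.\tag{4.2}$$

Put $\Pi=U\Pi_0U^*$. By (4.2) and (3.3), $H\Pi\approx U(p+Z)\Pi_0U^*$. The right side is self-adjoint, so $H\Pi\approx\Pi H$. The other two claims follow from (4.1), (4.2) and (3.4), since $h^{\varepsilon/2}\le L^7$, $|\xi_*-\xi_0|\le L^6$ and $r\le h^{2\kappa}$. ∎

# Part II: Applications to systems

## 5. Asymptotic expansions of the density of states

Let $\mathcal L$ be the set of finite sums of the numbers $1$ and $\alpha-\iota$, including the empty sum $0$. It is a locally finite subset of $[0,\infty)$.

**Theorem 5.1.** *Let $\mathbf A$ be separated and satisfy Conditions C and D. For every $K$ there are constants $C_s^\pm$ such that*
$$\mathcal N^\pm(\rho^\alpha)=\sum_{s\in\mathcal L,\ s<d+K}C_s^\pm\rho^{d-s}+O(\rho^{-K}),\qquad\rho\to\infty.\tag{5.1}$$
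*If no $a_j$ has the sign $\pm$, then $C_s^\pm=0$ for $s\ne d$.*

**Theorem 5.2.** *Let $\mathbf A$ satisfy Conditions C and D, without being separated. Then (5.1) holds with $K=\alpha-\gamma^*-d$. If this number is $0$, the remainder is to be replaced by $O(\log\rho)$.*

*Remark.* Theorem 5.2 serves only to prove Theorem 1.2. Its counterpart [LMPPS, Theorem 8.1] is stated with remainder $O(\rho^{d-1+\gamma^*})$. We do not claim that remainder when $\alpha<1$, or when $\alpha=1$ and $K=0$. We also note that [PSh09, Remark 1.1] suggests that logarithms can occur for pseudo-differential perturbations. Under the hypotheses of Theorem 5.1 they do not.

Fix $\chi\in C_c^\infty$, supported in $\mathcal A_3$, with $0\le\chi\le1$ and $\chi=1$ on $\mathcal A_2$. Let $H=p+B$ be one of the $H_j$. We study the finite positive measure $\mu(I)=\tau(\chi E_I(H))$ through its Fourier transform $\tau(\chi e^{itH})$. Fix a large $M$, and take $N\ge4M+d$.

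### 5.1. Long times

Confinement allows us to replace $H$ by an operator which increases in one direction at every momentum. We then translate the momentum into the complex domain, with Taylor polynomials in place of analytic continuation, as in [JMP84].

**Lemma 5.3.** *For $h^{-\varepsilon/2}\le|t|\le h^{-M}$ we have $\tau(\chi e^{itH})=O(h^{2M})$.*

*Proof.* By complex conjugation we may take $t>0$. By a partition of unity we may suppose that $\chi$ is supported in $\mathcal A_3\cap D(\xi_0,r)$, where $\xi_0\in\mathcal A_3$ and $r$ is a small constant. Define $\widetilde H$ by (3.2).

Let $\xi\in\operatorname{supp}\chi$. The vector $e^{it'H}\mathbf e_\xi$ is supported in $\mathcal K$. By Proposition 4.2 with $\xi_*=\xi$, its norm outside $D(\xi,h^{2\kappa})$ is $O(h^N(1+|t'|))$. So $(H-\widetilde H)e^{it'H}\mathbf e_\xi$ obeys the same bound, and Duhamel's formula gives
$$\|(e^{itH}-e^{it\widetilde H})\mathbf e_\xi\|\lesssim h^{N-2M}.$$
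It therefore suffices to treat $\widetilde H$.

Identify $\ell^2(\xi+h\Theta)$ with $\ell^2(\Theta)$, and let $G(\xi)$ be the fibre of $\widetilde H$. Let $\partial$ be the derivative in $\xi$ in the direction $\xi_0/|\xi_0|$. The operators $\partial^lG$, $l\ge1$, are symmetric and bounded uniformly in $\xi$ and $h$. If $r$ is small, then
$$\partial G=|\nabla p(\xi_0)|+O(r)+O(h^\varepsilon)\ge2c>0 .$$
For small $y\ge0$ put
$$G_y=\sum_{l\le K}\frac{(iy\partial)^lG}{l!},\qquad\chi_y=\sum_{l\le K}\frac{(iy\partial)^l\chi}{l!},\qquad f(y)=\int\chi_y(\xi)\,\langle e^{itG_y(\xi)}\mathbf e_0,\mathbf e_0\rangle\,d\xi .$$
Then $\operatorname{Im}G_y=y\,\partial G+O(y^3)\ge cy$, so $\|e^{itG_y}\|\le e^{-cyt}$.

The sums defining $(\partial_y-i\partial)G_y$ and $(\partial_y-i\partial)\chi_y$ telescope, and both are $O(y^K)$. By Duhamel's formula, applying $\partial_y-i\partial$ to the integrand of $f$ gives $O(y^Kt)$. The integral of a $\partial$-derivative vanishes, so $f'(y)=O(y^Kt)$. Taking $y=h^{\varepsilon/4}$, we obtain
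$$(2\pi h)^d\,|\tau(\chi e^{it\widetilde H})|=|f(0)|\lesssim\exp(-ch^{-\varepsilon/4})+h^{K\varepsilon/4-M}.$$
Now take $K$ large. ∎

### 5.2. Short times

**Lemma 5.4.** *For $|t|\le h^{-\varepsilon/2}$ and $\xi\in\mathcal A_3$,*
$$e^{itH}(\xi,\xi)=e^{it|\xi|^\alpha}\sum_{s,l}h^s(it)^lw_{s,l}(\xi)+O(h^{N-1}).$$
*The sum is finite, $s\in\mathcal L$, $w_{0,0}=1$, and $l\ge1$ in all other terms. Each $w_{s,l}$ is smooth, independent of $h$ and $t$, and homogeneous of degree $l\alpha-s$.*

*Proof.* Since $|t|\,\|B\|\lesssim h^{\varepsilon/2}$, Dyson's expansion gives, for large $K$,
$$e^{itH}\approx e^{itp}+\sum_{k=1}^K(it)^k\int e^{itu_0p}Be^{itu_1p}\cdots Be^{itu_kp}\,du ,$$
where the integral is over the simplex $u_i\ge0$, $\sum u_i=1$. Insert the polynomial of Lemma 3.1 for $B$. Then replace $\mathbf B^\flat$ by the operator with symbol
$$\sum_{\iota>\alpha-N}h^{\alpha-\iota}\chi_1(\xi+h\theta)\,b_\theta^{(\iota)}(\xi)\,\chi_1(\xi),\qquad\theta\in\Theta .$$
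By Conditions C and D the two operators differ by $O(h^N)$, so this costs $O(h^{N-1})$. The set $F$ has now disappeared.

The diagonal entry of each term is a sum over closed paths $\xi,\ \xi+h\theta_1,\ \xi+h(\theta_1+\theta_2),\dots,\ \xi$. The summand is a product of components of $h^{\alpha-\iota}\chi_1b^{(\iota)}_{\theta_i}$ and of the functions $\chi_1$, $p^{\pm1/2}$ and $e^{itu_ip}$, evaluated at points of the path.

Expand each factor about $\xi$ by Taylor's formula. A remainder of order $j$ carries a factor $O(h^j(1+|t|)^j)=O(h^{j/2})$ and a polynomial in the $|\theta_i|$, which is absorbed by (2.1). So finitely many terms suffice, and they have the stated form.

Near $\xi$ we have $\chi_1=1$ and $p=|\xi|^\alpha$, and each monomial of $B$ has degree $\alpha$. Every term is therefore invariant under $(\xi,h,t)\mapsto(c\xi,ch,c^{-\alpha}t)$. This gives the degree of $w_{s,l}$. ∎

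### 5.3. Proof of Theorems 5.1 and 5.2

Define
$$\mu_0(f)=(2\pi h)^{-d}\sum_{s,l}h^s\int\chi(\xi)\,w_{s,l}(\xi)\,f^{(l)}(|\xi|^\alpha)\,d\xi .$$
Polar coordinates and integration by parts show that $h^d\mu_0$ has a density which is bounded in $C_c^\infty(0,\infty)$. On $[T^{-\alpha},T^\alpha]$ the cut-off plays no role, and the term $(s,l)$ contributes to the density of $\mu_0$ a constant multiple of
$$h^{s-d}\,(d/dE)^l\,E^{\,l-1+(d-s)/\alpha}.$$
Since $l\ge1$ or $s=l=0$, this is the derivative of a multiple of $h^{s-d}E^{(d-s)/\alpha}=(\lambda E)^{(d-s)/\alpha}$.

The Fourier transform of $\mu_0$ is $O(h^\infty)$ for $|t|\ge h^{-\varepsilon/2}$. By Lemmas 5.3 and 5.4, the Fourier transforms of $\mu$ and $\mu_0$ therefore differ by $O(h^{2M})$ for all $|t|\le h^{-M}$.

We now use Selberg's functions [Vaa85]. For a bounded interval $I$ and $\Omega\ge1$, there are continuous integrable functions $f_-\le1_I\le f_+$, with Fourier transforms supported in $[-\Omega,\Omega]$, such that $\int(f_+-f_-)\le C/\Omega$ for an absolute constant $C$. Taking $\Omega=h^{-M}$, we find, uniformly for intervals $I\subset[T^{-\alpha},T^\alpha]$,
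$$\mu(f_\pm)=\mu_0(f_\pm)+O(h^M)=\mu_0(I)+O(h^{M-d}).$$
Since $\mu$ is positive,
$$\mu(I)=\operatorname{Re}\mu_0(I)+O(h^{M-d}).\tag{5.2}$$

We return to the system. Let $I=[1,x)$ with $x\le2$. Put $\delta=Ch^N$ in the separated case and $\delta=Ch^{\alpha-\gamma^*}$ otherwise. By Lemmas 2.1, 2.3 and 3.1, $\tau(E_I(\mathbf A_h))$ lies between the two values of $\sum_j\tau(E_{I'}(a_jH_j))$ obtained by letting $I'$ be $I$ shrunk or enlarged by $\delta$.

The terms with $a_j<0$ vanish, because $H_j>0$. In the others we may insert $\chi$ at a cost $O(h^{N-d})$, by Lemma 2.2(ii) and because the projections are supported in $\mathcal K$. So (5.2) gives, uniformly for $1\le x\le2$,
$$\mathcal N^+(x\lambda)-\mathcal N^+(\lambda)=\Phi(x\lambda)-\Phi(\lambda)+O\big(h^{-d}(h^M+\delta)\big).\tag{5.3}$$
Here $\Phi(\lambda)=\sum_sC_s\lambda^{(d-s)/\alpha}$ is a finite sum whose coefficients do not depend on $h$. It vanishes if no $a_j$ is positive.

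The error in (5.3) is $O(\lambda^{-K/\alpha})$, where $K=M-d$ in the separated case and $K=\alpha-\gamma^*-d$ otherwise. If $K>0$, summing (5.3) over the dyadic intervals above $\lambda$ shows that $\mathcal N^+-\Phi$ converges to a constant at the rate $O(\lambda^{-K/\alpha})$. This constant is the term $s=d$. If $K\le0$, sum over the dyadic intervals below $\lambda$ instead. As $M$ is arbitrary, both theorems follow for $\mathcal N^+$. For $\mathcal N^-$, replace $\mathbf A$ by $-\mathbf A$. ∎

## 6. Periodic systems: the Bethe–Sommerfeld property

In this section $d\ge2$ and $\Theta$ is a lattice. We assume that the $b_\theta$ are continuous on $\mathbb R^d$ and $C^1$ away from $0$, and that (2.1) holds for $|\nu|=1$ with the supremum over all $\xi\ne0$. This is so for every symbol in the Hörmander class $S^\beta_{1,0}$. Condition C is not assumed.

The fibres $\mathbf A(k)$, regarded as operators in $\ell^2(\Theta;\mathbb C^m)$, have compact resolvents which depend continuously on $k$. Their eigenvalues can be numbered in non-decreasing order by consecutive integers so as to be continuous functions of $k\in\mathbb R^d$. The ranges of these functions are the *bands*, and their union is the spectrum [Kuc93]. The *overlap function* $\zeta(\lambda)$ is the largest $t$ for which one band contains $[\lambda-t,\lambda+t]$, and is $0$ off the spectrum.

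**Theorem 6.1.** *Let $\mathbf A$ be separated and unbounded above. There are $c,\lambda_0>0$ such that $[\lambda_0,\infty)\subset\operatorname{spec}\mathbf A$ and*
$$\zeta(\lambda)\ge c\,\lambda^{1-(2d+5)/\alpha}\qquad\text{for }\lambda\ge\lambda_0 .$$
*If $\mathbf A$ is separated and unbounded below, the same holds for $(-\infty,-\lambda_0]$ and $\zeta(-\lambda)$. For fixed $\alpha,\beta,\mathbf a,\Theta,C_0$, the constants $c$ and $\lambda_0$ depend only on upper bounds for the sums in (2.1).*

It suffices to treat the first case. Some $a_j$ is then positive, say $a_1$. We shall find a quasimomentum at which $\mathbf A_h$ has an eigenvalue very close to $1$, and at which all eigenvalues near $1$ increase in the same direction. Put
$$\delta=h^{2d+4},\qquad N=2d+6,\qquad r=h^\kappa .$$

### 6.1. A piece of the Fermi surface

Choose a unit vector $\omega$ with $|\theta\cdot\omega|\gtrsim|\theta|^{-d}$ for all $\theta\in\Theta\setminus\{0\}$. By the Borel–Cantelli lemma, almost every $\omega$ has this property. Let $\omega_1,\dots,\omega_{d-1}$ be an orthonormal basis of $\omega^\perp$.

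For $a_j>0$ put $\rho_j=a_j^{-1/\alpha}$ and $\xi_j^\pm=\pm\rho_j\omega$. If $n$ is large, Lemma 3.2 applies to $H_j$ at $\xi_j^\pm$, with $V=\{0\}$ and $L=h^{\kappa/2}$. The resulting $Z$ is a multiplier. We obtain unitaries $U_j^\pm$ satisfying (3.4), and real functions $g_j^\pm$, such that
$$a_jH_jU_j^\pm1_{D(\xi_j^\pm,r)}\approx U_j^\pm g_j^\pm1_{D(\xi_j^\pm,r)},\qquad\|g_j^\pm-a_jp\|_{C^2}\lesssim h^{\varepsilon/2}.\tag{6.1}$$
At $\xi_j^\pm$, the gradient of $a_jp$ is $\pm(\alpha/\rho_j)\omega$, and its second derivative along $\omega_1$ is $\alpha/\rho_j^2$. By the implicit function theorem, the surface $\{g_1^+=1\}$ contains a graph
$$k(y)=\sum_iy_i\omega_i+\varphi(y)\omega,\qquad y\in Q=[0,h]^{d-1},$$
with
$$|\varphi-\rho_1|+|\nabla\varphi|\lesssim h^{\varepsilon/2},\qquad\partial_1^2\varphi=-1/\rho_1+o(1).\tag{6.2}$$

### 6.2. The choice of quasimomentum

For each $j$ with $a_j>0$, cover the shell $\big||\xi|-\rho_j\big|\le h^{\varepsilon/2}/2$ by balls $D(\xi_*,h^{\varepsilon/2})$ with $|\xi_*|=\rho_j$. Since $\varepsilon\le1/d$, we need only $O(h^{-1/2})$ balls. Call the pair $(j,\xi_*)$

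- *forward* if $|\xi_*-\xi_j^+|\le r/4$;
- *backward* if $|\xi_*-\xi_j^-|\le r/4$;
- *transversal* otherwise.

Call $y\in Q$ *bad* for $(j,\xi_*)$ if $\ell^2(k(y)+h\Theta)$ contains a unit vector $w$, supported in $D(\xi_*,h^{2\kappa})$, with $\|(a_jH_j-1)w\|\le\delta$.

**Lemma 6.2.** *There is a point $y\in Q$ which is not bad for any backward or transversal pair, and for which $\operatorname{dist}(k(y),h\Theta)\ge h^2$.*

*Proof.* The last requirement excludes a proportion $O(h)$ of $Q$. We show that each backward or transversal pair also excludes a proportion $O(h)$. Since there are $O(h^{-1/2})$ pairs, this proves the lemma.

*Transversal pairs.* Here $|\xi_*\cdot\omega_i|\gtrsim r$ for some $i$. Let
$$S=\{\theta\in\Theta:k(0)+h\theta\in D(\xi_*,2h^{2\kappa})\},$$
and let $G(y)$ be the compression to $\ell^2(S)$ of the fibre of $a_jH_j$ at $k(y)$. It is a Hermitian matrix of size $O(h^{-d})$. If $y$ is bad, then $G(y)$ has an eigenvalue in $[1-\delta,1+\delta]$. By (6.2),
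$$\partial_iG=\alpha\rho_j^{-2}(\xi_*\cdot\omega_i)\,\mathrm{Id}+O(h^{2\kappa}).$$
So along each line in the direction $y_i$, every ordered eigenvalue of $G$ is monotone with speed $\gtrsim r$. The bad points on that line have measure $O(h^{-d}\delta/r)=O(h^2)$.

*Backward pairs.* Suppose that $y$ is bad. By (3.4), the vector $(U_j^-)^*w$ is supported in $D(\xi_j^-,r)$ up to $O(h^N)$. By (6.1), there is then a $\theta\in\Theta$ with $k(y)+h\theta\in D(\xi_j^-,r)$ such that the function
$$f_\theta(y)=g_j^-(k(y)+h\theta)$$
satisfies $|f_\theta(y)-1|\le2\delta$. Only $O(h^{-d})$ values of $\theta$ can occur. For each of them, throughout $Q$,
$$\partial_1^2f_\theta=\nabla^2g_j^-(\partial_1k,\partial_1k)+(\omega\cdot\nabla g_j^-)\,\partial_1^2\varphi=\frac{\alpha}{\rho_j^2}+\frac{\alpha}{\rho_j\rho_1}+o(1).$$
Thus $f_\theta$ is uniformly convex in $y_1$. The bad points on each line in the direction $y_1$ have measure $O(h^{-d}\sqrt\delta)=O(h^2)$.

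In both cases the lines have length $h$, and Fubini's theorem finishes the proof. ∎

Fix such a $y$, and put $k_0=k(y)$.

### 6.3. A lower bound for the overlap

For $|t|\le h\delta$ let $A(t)$ be the fibre of $\mathbf A_h$ at $k_0+t\omega$. These fibres avoid $D(0,h^2/2)$. So $A(t)$ is a $C^1$ family of operators from their common domain to $\ell^2(\Theta;\mathbb C^m)$, and $\|A'(t)\langle\xi\rangle^{-\alpha}\|\lesssim h^{-2}$.

**Lemma 6.3.** *If $A(t)u=Eu$ with $\|u\|=1$ and $|E-1|\le h\delta$, then $\langle A'(t)u,u\rangle\ge c>0$.*

*Proof.* Put $v=\mathbf U^*u=u+O(h^\varepsilon)$. Lemmas 2.3 and 3.1 give
$$\|(a_jH_j-1)v_j\|\lesssim h\delta.\tag{6.3}$$
The fibres of $H_j$ are uniformly Lipschitz in $k$. So (6.3) remains true if we regard $v_j$ as an element of the fibre at $k_0$, as we now do.

By (6.3), $\|(a_jp-1)v_j\|\lesssim h^\varepsilon$. Hence $\|v_j\|=o(1)$ if $a_j<0$. If $a_j>0$, then $v_j$ has norm $O(h^{\varepsilon/2})$ outside the shell covered in Section 6.2.

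Let $(j,\xi_*)$ be backward or transversal. Take $\Pi$ from Proposition 4.2 and put $w=1_{D(\xi_*,h^{2\kappa})}\Pi v_j$. That proposition and (6.3) give $\|(a_jH_j-1)w\|\lesssim h\delta$. Since $y$ is not bad, $\|w\|\lesssim h$. Therefore
$$\|1_{D(\xi_*,h^{\varepsilon/2})}v_j\|\le\|\Pi v_j\|+O(h^N)\lesssim h .$$
Now sum over these $O(h^{-1/2})$ pairs. Up to an error $o(1)$ in norm, $u$ has only components with $a_j>0$, and $u_j$ is supported in $D(\xi_j^+,r)$.

By Lemma 2.3, $\|A'(t)(1-1_{\mathcal A_2})u\|\lesssim h^{N-2}$. On vectors supported in $\mathcal A_2$ we have $A'(t)=\mathbf a\,(\omega\cdot\nabla p)+O(h^\varepsilon)$. Hence
$$\langle A'(t)u,u\rangle=\sum_{a_j>0}\frac{\alpha}{\rho_j}\|u_j\|^2+o(1)\ge c .\qquad∎$$

*Proof of Theorem 6.1.* Since $g_1^+(k_0)=1$, (6.1) gives $(a_1H_1-1)U_1^+\mathbf e_{k_0}=O(h^N)$. By Lemma 3.1, the fibre of $\mathbf H$ at $k_0$ has spectrum within $O(h^N)$ of $1$. By Lemma 2.3, so does $A(0)$. Thus one of the continuously numbered eigenvalues $E(t)$ of $A(t)$ satisfies
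$$E(0)=1+O(h^N)=1+o(h\delta).$$

Locally, a Riesz projection reduces $A(t)$ to a $C^1$ family of Hermitian matrices. So $E$ is locally Lipschitz, and wherever $E'(t)$ exists it equals $\langle A'(t)u,u\rangle$ for some unit eigenvector $u$ with eigenvalue $E(t)$ [Kat76, Theorem II.5.4]. By Lemma 6.3, $E'\ge c$ almost everywhere on the set where $|E-1|\le h\delta$.

As $t$ runs over $[-h\delta,h\delta]$, the function $E$ therefore covers $[1-c'h\delta,1+c'h\delta]$ for some $c'>0$. Undoing the rescaling gives
$$\zeta(\lambda)\ge c'\lambda h^{2d+5}=c'\lambda^{1-(2d+5)/\alpha}.$$
The operator $\mathbf B$ entered the estimates only through upper bounds for finitely many of the sums (2.1), which gives the uniformity. ∎

## 7. The Dirac operator

It remains to bring $\mathbf A_{d,M}+\mathbf B$ to the form (1.1). We use the Foldy–Wouthuysen transformation with mass $1$ (see [Tha92]), whose symbol is smooth at the origin. Put
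$$\mathbf n(\xi)=\langle\xi\rangle^{-1}\Big(\sum_j\xi_j\gamma_j+\Gamma\Big),\qquad\mathbf u(\xi)=\frac{\mathbf n(\xi)+\Gamma}{(2+2\langle\xi\rangle^{-1})^{1/2}} .$$
We have $\mathbf n^2=1$ and $\mathbf n\Gamma+\Gamma\mathbf n=2\langle\xi\rangle^{-1}$. It follows that $\mathbf u=\mathbf u^*=\mathbf u^{-1}$ and $\mathbf u\mathbf n=\Gamma\mathbf u$. Hence
$$\mathbf u(\mathbf A_{d,M}+\mathbf B)\mathbf u=|\xi|\Gamma+\mathbf B',\qquad\mathbf B'=(\langle\xi\rangle-|\xi|)\Gamma+\mathbf u\big(\mathbf B+(M-1)\Gamma\big)\mathbf u .$$
This conjugation changes neither the IDS nor the spectra of the fibres.

The operator $\mathbf u\mathbf B\mathbf u$ has coefficients $\mathbf u(\xi+\theta)b_\theta(\xi)\mathbf u(\xi)$, and $\mathbf u$ is a smooth classical symbol of order $0$. So $\mathbf B'$ satisfies (2.1) with order $\max(\beta,0)<1$. It inherits from $\mathbf B$ both Condition D and the regularity required in Section 6. It also inherits Condition C, by Taylor expansion of $\mathbf u(\xi+\theta)$ in $\theta$.

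*Proof of Theorems 1.1 and 1.3.* For $d=2$ we have $\mathbf a=\Gamma=\operatorname{diag}(1,-1)$, so the conjugated operator is separated. Apply Theorems 5.1 and 6.1 with $\alpha=1$. ∎

*Proof of Theorem 1.2.* If $X$ is a linear combination of $\gamma_1,\gamma_2,\gamma_3,\Gamma$, then $X\mathbf n+\mathbf nX$ is scalar. So the anticommutator of $\mathbf uX\mathbf u$ with $\Gamma$ is scalar, which means that the two diagonal blocks of $\mathbf uX\mathbf u$ are scalar. The latter is also true for $X=\mathrm{Id}$.

Since $|\mathbf u(\xi+\theta)-\mathbf u(\xi)|\lesssim\langle\theta\rangle^2\langle\xi\rangle^{-1}$, the off-diagonal entries within the diagonal blocks of $\mathbf B'$ have order $\gamma=\beta-1$. Apply Theorem 5.2 with $d=3$, $\alpha=1$ and $\gamma^*=2\beta-1$. ∎

## References

[BG86] G. Benettin and G. Gallavotti. Stability of motions near resonances in quasi-integrable Hamiltonian systems. *J. Statist. Phys.* 44 (1986), 293–338.

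[BLM20] D. Bambusi, B. Langella and R. Montalto. Spectral asymptotics of all the eigenvalues of Schrödinger operators on flat tori. arXiv:2007.07865.

[DK70] C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7 (1970), 1–46.

[Ivr18] V. Ivrii. Complete semiclassical spectral asymptotics for periodic and almost periodic perturbations of constant operators. arXiv:1808.01619.

[Ivr19] V. Ivrii. Bethe–Sommerfeld conjecture in semiclassical settings. arXiv:1902.00335.

[JMP84] A. Jensen, É. Mourre and P. Perry. Multiple commutator estimates and resolvent smoothness in quantum scattering theory. *Ann. Inst. H. Poincaré Phys. Théor.* 41 (1984), 207–225.

[Kat76] T. Kato. *Perturbation Theory for Linear Operators*. Second edition, Springer, 1976.

[Kuc93] P. Kuchment. *Floquet Theory for Partial Differential Equations*. Birkhäuser, 1993.

[LMPPS] J. Lagacé, S. Morozov, L. Parnovski, B. Pfirsch and R. Shterenberg. The almost periodic gauge transform: an abstract scheme with applications to Dirac operators. *Ann. H. Lebesgue* 6 (2023), 1031–1113; arXiv:2106.01888.

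[Loc92] P. Lochak. Canonical perturbation theory via simultaneous approximation. *Russian Math. Surveys* 47:6 (1992), 57–133.

[MPS14] S. Morozov, L. Parnovski and R. Shterenberg. Complete asymptotic expansion of the integrated density of states of multidimensional almost-periodic pseudo-differential operators. *Ann. Henri Poincaré* 15 (2014), 263–312.

[Par08] L. Parnovski. Bethe–Sommerfeld conjecture. *Ann. Henri Poincaré* 9 (2008), 457–508.

[PS10] L. Parnovski and A. V. Sobolev. Bethe–Sommerfeld conjecture for periodic operators with strong perturbations. *Invent. Math.* 181 (2010), 467–540.

[PSh09] L. Parnovski and R. Shterenberg. Asymptotic expansion of the integrated density of states of a two-dimensional periodic Schrödinger operator. *Invent. Math.* 176 (2009), 275–323.

[PSh12] L. Parnovski and R. Shterenberg. Complete asymptotic expansion of the integrated density of states of multidimensional almost-periodic Schrödinger operators. *Ann. of Math.* 176 (2012), 1039–1096.

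[Shu79] M. A. Shubin. Spectral theory and the index of elliptic operators with almost-periodic coefficients. *Uspekhi Mat. Nauk* 34:2 (1979), 95–135.

[Sob05] A. V. Sobolev. Integrated density of states for the periodic Schrödinger operator in dimension two. *Ann. Henri Poincaré* 6 (2005), 31–84.

[Tay75] M. E. Taylor. Reflection of singularities of solutions to systems of differential equations. *Comm. Pure Appl. Math.* 28 (1975), 457–478.

[Tha92] B. Thaller. *The Dirac Equation*. Springer, 1992.

[Vaa85] J. D. Vaaler. Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* 12 (1985), 183–216.
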